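\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Fact}[Lem]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\N{{\mathbb N}}
\def\cA{{\mathcal A}} \def\cC{{\mathcal C}}
\def\cU{{\mathcal U}} \def\cV{{\mathcal V}}
\def\e{\varepsilon} \def\htop{h_{\mathrm{top}}}
\def\cl{\operatorname{cl}} \def\id{\operatorname{id}}
\def\secref#1{\S\ref{#1}}

\begin{document}

\title{Uniform Finiteness for Piecewise Affine Surface Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buzzi proved that a piecewise affine surface homeomorphism of
  positive entropy has finitely many ergodic measures of maximal
  entropy, and asked for a bound in terms of the number $k$ of affine
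  pieces. We show that there is no bound in terms of $k$ alone, and
  that there is one in terms of $k$ and a lower bound for the entropy.
  The bound does not involve the coefficients of the map, and it holds
  for all iterates at once.

  We prove two further results with the same uniformity. The
  Misiurewicz--Szlenk formula for the entropy converges at a rate
  depending only on $k$. The number of chain recurrence classes of
  entropy greater than $\eta>0$ is bounded in terms of $k$ and $\eta$,
  and each such class contains a periodic orbit of bounded period.
\end{abstract}
\maketitle

\section{Introduction}

This section presents the problem and our results. We begin with
measures of maximal entropy, and explain why neither the known
estimates nor compactness in the space of parameters gives bounds
independent of the coefficients. We then turn to the growth of the
number of itineraries and to the decomposition into chain classes.

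\subsection{Measures of maximal entropy}

\subsubsection{Buzzi's finiteness theorem}

Let $M$ be a compact affine surface in the sense of \cite{buzzi}, for
instance a square or a flat torus, and let $T:M\to M$ be a piecewise
affine homeomorphism. Cut $M$ into finitely many convex polygons, each
lying in an affine chart. We say that $T$ has \emph{complexity} at most
$k$ if, for some such cutting, the polygons can be subdivided into at
most $k$ triangles, each mapped affinely by $T$ into one of the
polygons. For the square this just means that $T$ is affine on each of
$k$ triangles. We abbreviate ``measure of maximal entropy'' to MME.

The following is a two-dimensional counterpart of Hofbauer's theorem
\cite{hofbauer} on piecewise monotone interval maps.

\begin{Thm*}[{\cite[Corollary~1.3 and Theorem~1]{buzzi}}]
  A piecewise affine homeomorphism of a compact affine surface has an
  MME. If its entropy is positive, it has finitely many ergodic MMEs.
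\end{Thm*}

\subsubsection{Dependence on the number of pieces}

Among the problems left open in \cite[Section~1.3]{buzzi} is that of
bounding the number of ergodic MMEs in terms of the number of pieces.
Our first two results settle it.

\begin{Thm}\label{thm:mme}
  For every $k\in\N$ and $\eta>0$ there is $N=N(k,\eta)$ such that the
  following holds. If $T$ has complexity at most $k$ and
  $\htop(T)\ge\eta$, then for every $p\ge1$ the iterate $T^p$ has at
  most $N$ ergodic MMEs.
\end{Thm}

Thus the sum of the periods of the ergodic MMEs is bounded as well.
The dependence on $\eta$ cannot be removed.

\begin{Thm}\label{thm:example}
  There are $k_0\in\N$ and $c>0$ such that for every $q\ge2$ some
  piecewise affine homeomorphism of the torus has complexity at most
  $k_0$, entropy $c/q$, and at least $q$ ergodic MMEs.
\end{Thm}

Theorem~\ref{thm:mme} is proved in~\secref{sec:mme} and
Theorem~\ref{thm:example} in~\secref{sec:example}.

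\subsubsection{Questions of uniformity}

The proof in \cite{buzzi} bounds from below the lengths of stable and
unstable segments and the angles between them. These estimates depend
on the distortion of $T$ and on the shape of the pieces. The situation
is similar for $C^\infty$ surface diffeomorphisms, where finiteness is
due to Buzzi, Crovisier and Sarig \cite{bcs}: the quantitative bounds
of Ghezal \cite{ghezal} and of Burguet, Luo and Yang
\cite[Corollary~3.9]{bly} involve norms of derivatives.

Maps of bounded complexity admit no such control. Their triangles may
be arbitrarily thin and their derivatives arbitrarily large, so the
space of parameters is not compact. Even on compact parts of it the
entropy need not be upper semicontinuous, as Yildiz \cite{yildiz}
showed for Lozi maps. We therefore make no estimates of lengths or
angles, and use only the ways in which convex polygons can meet.

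\subsection{The growth of the number of itineraries}

Let $a_n$ be the number of itineraries of length $n$ with respect to
the open triangles. The formula $\htop(T)=\lim\frac1n\log a_n$, an
analog of the formula of Misiurewicz and Szlenk \cite{ms}, is due to
Buzzi \cite[Proposition~1.1]{buzzi} and to Ishii and Sands \cite{is}.
Submultiplicativity gives $a_n\ge e^{n\htop(T)}$. We prove a uniform
estimate in the other direction.

\begin{Thm}\label{thm:growth}
  For every $k\in\N$ and $\e>0$ there is $K=K(k,\e)$ such that
  \begin{equation}\label{eq:growth}
    a_n\le K e^{n(\htop(T)+\e)}\qquad (n\ge0)
  \end{equation}
  for every $T$ of complexity at most $k$. If $\htop(T)\ge\eta>0$ then
  $a_n\le Cn^Ce^{n\htop(T)}$ for $n\ge1$, with $C=C(k,\eta)$.
\end{Thm}

In particular the entropy is determined to a given precision by the
itineraries of one length, which depends only on $k$ and on the
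precision. Jeandel \cite{jeandel} proved a computability result in
this spirit for one-tape Turing machines. Theorem~\ref{thm:growth} is
proved in~\secref{sec:counting}.

\subsection{Chain classes}

For a $C^\infty$ surface diffeomorphism only finitely many homoclinic
classes have entropy above a given positive threshold \cite{bcs}. In
the piecewise affine category we prove a uniform statement of this
type for chain recurrence classes. It applies also to classes whose
entropy is far from maximal.

\begin{Thm}\label{thm:classes}
  For every $k\in\N$ and $\eta>0$ there is $P=P(k,\eta)$ such that if
  $T$ has complexity at most $k$, then at most $P$ of its chain
  recurrence classes have entropy greater than $\eta$. Each of these
  classes contains a periodic orbit of period at most $P$.
\end{Thm}

The proof occupies~\secref{sec:classes}.

\subsection{A remark on the constants}

The constants in Theorems~\ref{thm:mme} and~\ref{thm:growth} come from
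an explicit recursion, each step of which costs an exponential. They
are very far from the lower bound of order $1/\eta$ given by
Theorem~\ref{thm:example}, and we do not determine the true order of
$N$. The constant in Theorem~\ref{thm:classes} comes from a compactness
argument on combinatorial data, and we give no estimate for it. We
assume throughout that $k\ge2$.

\section{Piecewise affine injections}

\subsection{Words and cells}

\begin{Def}
  A \emph{piecewise affine injection} $T$ with $k$ pieces consists of
  disjoint open triangles $\Delta_1,\ldots,\Delta_k\subset\R^2$ and
  invertible affine maps $T_1,\ldots,T_k$ of $\R^2$ such that the
  images $T_i\Delta_i$ are disjoint.
\end{Def}

Let $\cA=\{1,\ldots,k\}$. Positions in a word $w=w_0\cdots w_{n-1}$
are numbered from zero, and $w_{[s,t)}:=w_s\cdots w_{t-1}$. We put
$T_w:=T_{w_{n-1}}\circ\cdots\circ T_{w_0}$ and define the \emph{cell}
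\begin{equation}
  [w]:=\{y\in\R^2: T_{w_{[0,t)}}y\in\Delta_{w_t}\text{ for }0\le t<n\}.
\end{equation}
The word is \emph{admissible} if $[w]\neq\emptyset$. In that case
$[w]$ is an open convex polygon with at most $3n$ sides. As $w$ runs
over the words of a given length, the cells $[w]$ are disjoint, and so
are the images $T_w[w]$.

A side of $[w]$ \emph{occurs at time} $t$ if $T_{w_{[0,t)}}$ maps it
into $\partial\Delta_{w_t}$. Every side occurs at one or more times. If
a side occurs at time $t$ and $s\le t<s'$, then its image under
$T_{w_{[0,s)}}$ lies in a side of $[w_{[s,s')}]$ occurring at time
$t-s$.

Let $a_n$ be the number of admissible words of length $n$, and let
$h(T):=\lim\frac1n\log a_n$, or $0$ if $a_n$ eventually vanishes. Let
$\Sigma\subset\cA^\Z$ consist of the sequences all of whose subwords
are admissible, and let $\sigma$ be the shift. For a measure $\mu$ on
sequences, $\mu(w)$ denotes the measure of the cylinder
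$\{x_{[0,|w|)}=w\}$.

\subsection{Passing to the surface}

Drawing the polygons of $M$ disjointly in the plane turns a
homeomorphism of complexity at most $k$ into an injection with at most
$k$ pieces. We use the following results, numbered as in the arXiv
version of \cite{buzzi}.

\begin{Fact}[{\cite[Propositions~1.1 and~2.6, Corollary~2.10]{buzzi}}]
  \label{fact:coding}
  Let $T$ be a piecewise affine homeomorphism. Then $\htop(T)=h(T)$.
  For an ergodic measure of positive entropy, almost every point has an
  itinerary $x\in\Sigma$, and the closures of the sets
  $T^n[x_{[-n,n)}]$ shrink to that point. The itinerary map induces an
  entropy-preserving bijection between the ergodic measures of positive
  entropy of $T$ and of $\Sigma$.
\end{Fact}

It therefore suffices to prove Theorems~\ref{thm:mme}
and~\ref{thm:growth} for $(\Sigma,\sigma)$ and $h(T)$. We do this for
arbitrary piecewise affine injections, so in their symbolic form these
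two theorems also cover discontinuous maps.

\subsection{Regular words and loops}

\begin{Def}
  Let $w$ be an admissible word of length $2j>0$. A side of $[w]$ is
  \emph{early} if it occurs at a time $t<j$, and \emph{late} if it
  occurs at a time $t\ge j$. We call $w$ \emph{regular} if $[w]$ is a
  quadrilateral, no two adjacent sides are both early or both late, and
  no side occurs at time $j$. Otherwise $w$ is \emph{singular}.
\end{Def}

Everything below rests on the scarcity of singular words.

\begin{Lem}[Square root lemma]\label{lem:sqrt}
  Let $\cU,\cV$ be sets of words of length $j$. The number of singular
  words $uv$ with $u\in\cU$ and $v\in\cV$ is at most
  $11kj^3(\#\cU+\#\cV)$.
\end{Lem}

For a regular word $r$, denote the two opposite early sides of $[r]$ by
$E^\pm$ and the two late sides by $L^\pm$. A segment in $\cl[r]$ is a
\emph{stable chord} if it joins $E^-$ to $E^+$, and an \emph{unstable
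chord} if it joins $L^-$ to $L^+$.

\begin{Def}
  A nonempty word $z$ is a \emph{loop at $r$} if $zr$ begins with $r$,
  and $[zr]$ is a quadrilateral with two opposite sides lying in $E^-$
  and $E^+$, the other two being mapped by $T_z$ into $L^-$ and $L^+$.
  We let $W_r$ be the set of finite nonempty concatenations of loops at
  $r$.
\end{Def}

\begin{Lem}[Concatenation lemma]\label{lem:concat}
  If $w\in W_r$ then $wr$ is admissible, $\cl[wr]$ contains a stable
  chord, and $\cl T_w[wr]$ contains an unstable chord. Moreover $W_r$
  contains at most $e^{nh(T)}$ words of length $n$.
\end{Lem}

For a finite or infinite word $x$, let $Z_m(x)$ be the set of positions
covered by singular subwords of $x$ of length at least $2m$. For a word
$r$ of length $2m$ we put
\begin{equation}
  \Lambda_r:=\{x\in\Sigma: x_{[0,2m)}=r,\ m\notin Z_m(x)\}.
\end{equation}

\begin{Lem}[Return lemma]\label{lem:return}
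  Let $w=zr$ be admissible and begin with $r$, where $|r|=2m$ and
  $|z|\ge1$. If the positions $m$ and $|w|-m$ lie outside $Z_m(w)$, then
  $r$ is regular and $z$ is a loop at $r$. In particular, if $x$ and
  $\sigma^nx$ lie in $\Lambda_r$ and $n\ge1$, then $x_{[0,n)}$ is a loop
  at $r$.
\end{Lem}

These three lemmas are proved in~\secref{sec:geometry}.

\subsection{Overview of the proofs}

Suppose we know that $a_n\le Ke^{\alpha n}$. By the square root lemma,
words covered by long singular subwords grow at a rate close to
$3\alpha/4$ at most. Every word splits into boundedly many pieces which
are either of this kind or are loops, and loops grow at rate at most
$h(T)$. This improves $\alpha$, and iterating gives
Theorem~\ref{thm:growth}. Once $\alpha$ is close to $h(T)$, every MME
must charge a set $\Lambda_r$ with $r$ of bounded length. We show that
each such set is charged by at most one ergodic MME.

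Loops are a combinatorial version of the hyperbolic strips of
\cite{buzzi} and of Katok's horseshoes \cite{katok}. Separating a
language into concatenable words and obstructions of smaller entropy is
an idea of Climenhaga and Thompson \cite{ct}. For
Theorem~\ref{thm:classes} we also borrow from \cite{bcs} the use of
quadrilaterals bounded by stable and unstable curves.

\section{The geometric lemmas}
\label{sec:geometry}

\subsection{Proof of the square root lemma (Lemma~\ref{lem:sqrt})}

For an admissible word $uv$ put $U:=T_u[u]$, $V:=[v]$ and
$C:=U\cap V=T_u[uv]$. The early sides of $C$ are those lying in
$\partial U$, and the late sides are those lying in $\partial V$. A
singular word falls into one of three cases.

Suppose first that two adjacent sides are early. Their common endpoint
is a vertex of $U$, and $C$ coincides with $U$ near this vertex. Since
the cells $V$ are disjoint, $u$ and the vertex determine $v$. The case
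of two adjacent late sides is symmetric. This gives at most
$3j(\#\cU+\#\cV)$ words.

Suppose next that early and late sides alternate, but that there are at
least six sides. Then $C$ has sides on three different sides of $U$. We
claim that $u$ and this triple determine $v$. Otherwise, take a line
separating two such polygons $C,C'\subset U$. It meets $U$, and each of
the three sides has points strictly on both sides of it. This is
impossible, since the line meets $\partial U$ only twice. We obtain at
most $\binom{3j}3\#\cU$ words.

Finally suppose that a side of $C$ lies in a side $e$ of
$\Delta=\Delta_{v_0}$. Fix $\Delta$ and $e$, in one of $3k$ ways. The
intervals $e\cap\cl(U\cap\Delta)$ have disjoint interiors, and so do the
intervals $e\cap\cl V$ with $V\subset\Delta$. We are counting pairs of
intervals, one from each family, whose interiors overlap. Every overlap
begins at the initial point of one of its two intervals, and that
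interval determines the other. So there are at most $\#\cU+\#\cV$
pairs. Adding the three bounds proves the lemma. \qed

\subsection{Proof of the concatenation lemma (Lemma~\ref{lem:concat})}

Call a chord \emph{proper} if its relative interior lies in $[r]$. Let
$\gamma$ be a proper unstable chord and $z$ a loop. The line through
$\gamma$ strictly separates the relative interiors of $E^-$ and $E^+$.
Hence it meets the open quadrilateral $[zr]$, and it meets both sides
of $[zr]$ that run from $E^-$ to $E^+$. These two sides are disjoint,
so they contain the two endpoints of $\gamma\cap\cl[zr]$. Therefore
$T_z(\gamma\cap\cl[zr])$ is again a proper unstable chord.

Applying this to the factors of $w$ in turn shows that $wr$ is
admissible and that $\cl T_w[wr]$ contains an unstable chord. The
quadrilateral $T_z[zr]\subset[r]$ runs from $L^-$ to $L^+$, so the same
argument pulls back proper stable chords, and gives a stable chord in
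$\cl[wr]$.

If $W_r$ contains $b$ words of length $n$, then $a_{np}\ge b^p$ for
every $p$. Thus $b\le e^{nh(T)}$. \qed

\subsection{Proof of the return lemma (Lemma~\ref{lem:return})}

Every prefix of $w$ of even length at least $2m$ contains the position
$m$, and is therefore regular. The same holds for suffixes, using the
position $|w|-m$. In particular $r$ is regular. Each $t$ with
$m\le t\le|w|-m$ is the midpoint of such a prefix or suffix, so no side
of $[w]$ occurs at time $t$.

Every side of $[w]$ thus occurs during the first half of the initial
$r$, or during the second half of the final $r$. A side of the first
kind lies in $E^-$ or $E^+$. These segments are disjoint and each
contains at most one side of $[w]$. So there are at most two sides of
the first kind, and they are not adjacent. Likewise there are at most
two sides of the second kind, they are not adjacent, and $T_z$ maps
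them into $L^-$ and $L^+$. A polygon has at least three sides, so the
two kinds alternate and $[w]$ is a quadrilateral as required. \qed

\section{Counting words}
\label{sec:counting}

\subsection{Words covered by singular subwords}

\begin{Lem}\label{lem:cover}
  Suppose that $a_n\le Ke^{\alpha n}$ for all $n\ge0$, where $K\ge1$
  and $\alpha>0$. Let $\delta>0$, put $B:=2K/(1-e^{-\delta})$, and choose
  $m=m(k,K,\delta)\ge1$ so that
  \begin{equation}\label{eq:m}
    22kKB\sum_{j\ge m}j^3e^{-2\delta j}\le1.
  \end{equation}
  Then for all $n$ and $\ell$, the number of admissible words $y$ of
  length $n$ with $\#Z_m(y)\ge\ell$ is at most
  $Be^{(\alpha+\delta)n-\alpha\ell/4}$.
\end{Lem}

\begin{proof}
  Choose a minimal family of singular subwords of length at least $2m$
  covering $Z_m(y)$, and list it from left to right. The members with
  even index are disjoint, and so are those with odd index. One of these
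  two subfamilies has total length at least $\frac12\#Z_m(y)$. This gives
  a factorization $y=y_0w_1y_1\cdots w_py_p$, with $y_i$ admissible
  (possibly empty) and $w_i$ singular, for which
  \begin{equation}
    e^{-(\alpha+\delta)|y|+\alpha\#Z_m(y)/4}\le
    \prod_i e^{-(\alpha+\delta)|y_i|}\prod_i e^{-(\alpha/2+\delta)|w_i|}.
  \end{equation}
  The sum of the weights over all possible $y_i$ is at most $B/2$. By
  Lemma~\ref{lem:sqrt} there are at most $22kKj^3e^{\alpha j}$ singular
  words of length $2j$. Hence by~\eqref{eq:m} the sum over all possible
  $w_i$ is at most $1/B$. The sum of the left hand side over all
  admissible $y$ is then at most $\frac B2\sum_{p\ge0}2^{-p}=B$, and the
  claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}

Write $h=h(T)\le\log k$. The estimate~\eqref{eq:growth} holds with
$\e=\log k$ and $K=1$. Suppose it holds for some $\e\le\log k$ and
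$K\ge1$, and apply Lemma~\ref{lem:cover} with $\alpha=h+\e$ and
$\delta=\e/20$. Note that $B$ and $m$ depend only on $k,K,\e$. Put
\begin{equation}
  D:=k^{2m},\qquad \beta:=\max\bigl(h,\tfrac34h+\tfrac45\e\bigr).
\end{equation}

\subsubsection{Splitting a word}

Let $x$ be admissible of length $n$. Call a position $s$ \emph{good} if
$m\le s\le n-m$ and $s\notin Z_m(x)$, and call $x_{[s-m,s+m)}$ its
\emph{state}. Let $s_1$ be the first good position, and $s_1'\ge s_1$
the last good position with the same state. Let $s_2$ be the first good
position after $s_1'$, and continue in this way. The process stops after
$p\le D$ steps, since no state is used twice. It splits $x$ into the $p$
words $x_{[s_i,s_i')}$ and $p+1$ complementary \emph{gaps}.

\subsubsection{Counting the pieces}

If $s_i'-s_i=\ell>0$ and the state is $r$, then $z=x_{[s_i-m,s_i'-m)}$ is
a loop at $r$ by Lemma~\ref{lem:return}. The word $x_{[s_i,s_i')}$ is
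determined by $r$ and $z$. By Lemma~\ref{lem:concat} it has at most
$De^{h\ell}$ possible values, a bound which also holds for $\ell=0$.

Now let $y$ be a gap of length $\ell$. A singular subword of $x$ of
length at least $2m$ contains no good position, so if it meets $y$ then
it lies inside $y$. All but at most $2m$ positions of $y$ belong to
$Z_m(x)$, whence $\#Z_m(y)\ge\ell-2m$. Since $\alpha\le2\log k$,
Lemma~\ref{lem:cover} leaves at most $Bk^me^{\beta\ell}$ possibilities
for $y$.

\subsubsection{Conclusion}

Summing over $p$ and over the positions $s_i,s_i'$ we obtain
\begin{equation}\label{eq:step}
  a_n\le(D+1)\bigl(BDk^m(n+1)^2\bigr)^{D+1}e^{\beta n}.
\end{equation}
As $\beta\le h+\frac45\e$, this proves~\eqref{eq:growth} with
$\frac9{10}\e$ in place of $\e$ and a new constant depending only on
$k,K,\e$. Iteration gives the first statement. For the second, use
\eqref{eq:step} with $\e=\eta/4$, when $\beta=h$. \qed

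\section{Measures of maximal entropy}
\label{sec:mme}

\subsection{A uniqueness lemma}

Results of the following type are known for codes with unique
decomposition, see \cite{pavlov,ksw}. An element of $W_r$ may factor
into loops in many ways, so we give an argument that does not need this
hypothesis. The reference measure is built as in Patterson's work
\cite{patterson}.

\begin{Lem}\label{lem:unique}
  Let $h>0$, and let $W$ be a set of nonempty words over a finite
  alphabet, closed under concatenation and containing at most $e^{hn}$
  words of each length $n$. Let $\Lambda$ be a Borel set of two-sided
  sequences such that $x_{[0,n)}\in W$ whenever $n\ge1$ and
  $x,\sigma^nx\in\Lambda$. Then at most one ergodic measure $\mu$ of
  entropy $h$ satisfies $\mu(\Lambda)>0$.
\end{Lem}

\begin{proof}
  We may assume that $W\neq\emptyset$. Fix a one-sided sequence $o$. For
  $s>h$ let $\lambda_s$ be the probability measure proportional to
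  $\sum_{v\in W}e^{-s|v|}\delta_{vo}$. For $w\in W$ the map $v\mapsto wv$
  sends $W$ injectively into itself, so
  $\lambda_s\ge e^{-s|w|}w_*\lambda_s$, where $w_*$ is the push-forward
  by $y\mapsto wy$. Let $\lambda$ be a weak limit point as $s\to h$. It
  satisfies $\lambda\ge e^{-h|w|}w_*\lambda$. Consequently, if $G$ is a
  Borel set of one-sided sequences that is stable under adding prefixes,
  then
  \begin{equation}\label{eq:lower}
    \lambda|_G(w)\ge e^{-h|w|}\lambda(G)\qquad(w\in W).
  \end{equation}

  Let $\mu$ be as in the statement. Denote by $\rho_x$ the conditional
  law of $x_{[0,\infty)}$ given the past $x_{(-\infty,0)}$. The function
  $-\log\rho_x(x_0)-h$ is integrable with mean zero, and its $n$-th
  Birkhoff sum is $-\log\rho_x(x_{[0,n)})-hn$. The function that it
  induces under the first return map to $\Lambda$ also has mean zero. The
  Birkhoff sums of a function of mean zero over an ergodic map almost
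  surely do not tend to $-\infty$ \cite{kesten}. So for almost every
  $x\in\Lambda$ there are $c(x)<\infty$ and infinitely many $n$ with
  \begin{equation}\label{eq:upper}
    x_{[0,n)}\in W,\qquad \rho_x(x_{[0,n)})\le c(x)e^{-hn}.
  \end{equation}
  Let $G_\mu$ be the set of one-sided sequences that are generic for
  $\mu$. By Fubini's theorem we can fix a past whose conditional law
  $\rho$ is carried by $G_\mu$, and for which~\eqref{eq:upper} holds
  infinitely often on a set of futures of positive $\rho$-measure.

  Suppose that $\lambda(G)>0$. The ratio
  $\lambda|_G(y_{[0,n)})/\rho(y_{[0,n)})$ converges $\rho$-almost
  everywhere to the density of the absolutely continuous part of
  $\lambda|_G$ with respect to $\rho$. By~\eqref{eq:lower}
  and~\eqref{eq:upper} this limit is positive on a set of positive
  $\rho$-measure. Hence $\lambda(G\cap G_\mu)>0$.

  Taking for $G$ the whole space gives $\lambda(G_\mu)>0$. If $\mu'$ is
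  a second measure as in the statement, we may then apply the conclusion
  to $\mu'$ with $G=G_\mu$. We find that
  $G_\mu\cap G_{\mu'}\neq\emptyset$, so $\mu=\mu'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mme}}

Let $h=h(T)\ge\eta$. Put $\e=\eta/10$, $\delta=\e/20$ and $\alpha=h+\e$.
By Theorem~\ref{thm:growth}, Lemma~\ref{lem:cover} applies with $B$ and
$m$ depending only on $k$ and $\eta$. Let $\Lambda$ be the union of the
sets $\Lambda_r$ with $|r|=2m$.

Let $\mu$ be an ergodic MME of $\Sigma$. We claim that
$\mu(\Lambda)>1/2$. Otherwise, for $J$ large, the position $0$ is
covered by a singular subword of length between $2m$ and $J$ with
probability greater than $0.45$. By the ergodic theorem, almost every
$x$ then satisfies $\#Z_m(x_{[0,n)})\ge0.45n$ for all large $n$.
Lemma~\ref{lem:cover} and the Shannon--McMillan--Breiman theorem give
\begin{equation}
  h\le\alpha+\delta-0.45\alpha/4\le h+0.105\,\eta-0.1125\,\eta<h,
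\end{equation}
which is absurd.

Now fix $p$. Every ergodic MME of $\sigma^p$ is a $\sigma^p$-ergodic
component of an ergodic MME $\mu$ of $\sigma$, and the components of
$\mu$ have equal weights. By the claim, more than half of them charge
$\Lambda$. View $\sigma^p$ as a shift over the alphabet $\cA^p$, and
apply Lemma~\ref{lem:unique} to $\Lambda_r$, to the words of $W_r$ of
length divisible by $p$, and to the entropy $ph$. Its hypotheses hold by
Lemmas~\ref{lem:concat} and~\ref{lem:return}. Thus each $\Lambda_r$ is
charged by at most one ergodic MME of $\sigma^p$, and we may take
$N=2k^{2m}$. \qed

\section{Chain classes}
\label{sec:classes}

In this section $T$ is a homeomorphism of $M$. For chain classes
$\cC,\cC'$ we write $\cC\to\cC'$ if there are $\e$-chains from $\cC$ to
$\cC'$ for every $\e>0$. We recall that this relation is antisymmetric,
that every $\alpha$- or $\omega$-limit set lies in a single class, and
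that so does every connected set of recurrent points. If
$\alpha(y)\subset\cC$ and $\omega(y)\subset\cC'$ then $\cC\to\cC'$.

\subsection{The class of a regular word}

\begin{Lem}\label{lem:class}
  To each regular word $r$ that has a loop one can attach a chain class
  $\cC_r$ with the following properties. For every loop $z$ at $r$:
  \begin{enumerate}
  \item $\cl[zr]$ contains a stable chord all of whose points have their
    $\omega$-limit sets in $\cC_r$;
  \item $\cl T_z[zr]$ contains an unstable chord all of whose points have
    their $\alpha$-limit sets in $\cC_r$;
  \item $\cC_r$ contains a fixed point of $T^{|z|}$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  By continuity $T^{|z|}=T_z$ on $\cl[zr]$. Consider the compact convex
  sets
  \begin{equation}
    K^s(z):=\bigcap_{n\ge0}T_z^{-n}\cl[zr],\qquad
    K^u(z):=\bigcap_{n\ge1}T_z^{n}\cl[zr].
  \end{equation}
  By Lemma~\ref{lem:concat} applied to the powers of $z$, the first
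  contains a stable chord and the second an unstable chord. Stable and
  unstable chords meet, so $K(z):=K^s(z)\cap K^u(z)$ is nonempty.

  The map $T_z$ is an affine bijection of the compact convex set $K(z)$.
  It has a fixed point there, and its powers are equicontinuous, so every
  point of $K(z)$ is recurrent. Hence $K(z)$ lies in one class $\cC(z)$.
  This class contains the $\omega$-limit sets of the points of $K^s(z)$
  and the $\alpha$-limit sets of the points of $K^u(z)$. For any two
  loops, $K^u(z)$ meets $K^s(z')$, and so $\cC(z)\to\cC(z')$. By symmetry
  $\cC(z)$ does not depend on $z$.
\end{proof}

\subsection{Trapping by quadrilaterals}

As $a$ runs over the loops at $r$ of a given length, the quadrilaterals
$[ar]$ are disjoint and run from $E^-$ to $E^+$. They are thus linearly
ordered from $L^-$ to $L^+$. Likewise the quadrilaterals $T_a[ar]$ are
linearly ordered from $E^-$ to $E^+$. We call $a$ \emph{inner} if it is
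neither first nor last in either order. At most four loops at $r$ of
each length are not inner.

We identify a measure of positive entropy with its image on $\Sigma$,
using Fact~\ref{fact:coding}.

\begin{Lem}\label{lem:trap}
  Let $\mu$ be an ergodic measure of positive entropy carried by a class
  $\cC\neq\cC_r$. Let $a,z$ be loops at $r$, with $a$ inner, and let
  $t\ge|a|$. Consider the events
  \begin{equation}
    F:=\{x_{[t-|a|,\,t+|zar|)}=azar\},\qquad F':=\{x_{[t,\,t+|z|)}=z\}.
  \end{equation}
  Then $\mu(F'\mid x_{(-\infty,0)})=1$ almost everywhere on $F$.
\end{Lem}

\begin{proof}
  Apply Lemma~\ref{lem:class} to the neighbors of $a$ in the two orders.
  We obtain stable chords $\xi^\pm$ with $[ar]$ strictly between them,
  and unstable chords $\gamma^\pm$ with $T_a[ar]$ strictly between them.
  Let $Q$ be the open set of $y\in[zr]$ such that $y$ is strictly between
  $\gamma^-$ and $\gamma^+$, and $T_zy$ is strictly between $\xi^-$ and
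  $\xi^+$. Then $T^tF\subset Q$ and $T^{-t}Q\subset F'$.

  Every $y\in\partial Q$ satisfies $y\in\gamma^\pm$ or $T_zy\in\xi^\pm$.
  This is clear if $y\in[zr]$. If $y\in\partial[zr]$, then either
  $y\in E^\pm$ or $T_zy\in L^\pm$. A point of $E^\pm$ that is weakly
  between the $\gamma^\pm$ lies on one of them, and similarly for $L^\pm$
  and $\xi^\pm$. Consequently
  \begin{equation}\label{eq:boundary}
    \alpha(y)\subset\cC_r\quad\text{or}\quad\omega(y)\subset\cC_r
    \qquad\text{for every }y\in\partial Q.
  \end{equation}

  For an itinerary $x$, let $\Gamma^-(x)\subset M$ be the set of points
  that follow $x$ at all negative times, and $\Gamma_N^+(x)$ the set of
  points that follow $x$ at all times $\ge N$. Each is the image of a
  convex set under a power of $T$, and so is connected. By
  Fact~\ref{fact:coding} and invariance, the diameters of
  $T^{-n}\Gamma^-(x)$ and $T^n\Gamma_N^+(x)$ tend to zero in measure, and
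  hence almost surely along a subsequence. For almost every $x$ it
  follows that $\alpha(y)\subset\cC$ for all $y\in\Gamma^-(x)$, and that
  $\omega(y)\subset\cC$ for all $y\in\Gamma^+_N(x)$.

  Since $\cC\neq\cC_r$, one of the relations $\cC\to\cC_r$ and
  $\cC_r\to\cC$ fails. Suppose the first fails. By~\eqref{eq:boundary},
  for almost every $x\in F$ the connected set $T^t\Gamma^-(x)$ avoids
  $\partial Q$. It meets $Q$, so it lies in $Q$. Thus
  $\Gamma^-(x)\subset F'$, which proves the claim.

  Suppose the second fails. The same argument with $\Gamma^+_N(x)$ gives,
  for every $N$, an event $G_N$ measurable with respect to
  $x_{[N,\infty)}$ such that $F\subset G_N\subset F'$ modulo null sets.
  The event $G=\liminf G_N$ satisfies the same inclusions and belongs to
  the tail $\sigma$-algebra of the future. For a stationary process over
  a finite alphabet, the tails of the future and of the past agree
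  modulo null sets \cite{rs}. So $G$ is measurable with respect to
  $x_{(-\infty,0)}$, and the claim follows again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classes}}

It suffices to find $n_0=n_0(k,\eta)$ such that every class of entropy
greater than $\eta$ equals $\cC_r$ for some $r$ having a loop $a$ with
$|ar|\le n_0$. Indeed there are boundedly many such $r$, and
Lemma~\ref{lem:class} supplies the periodic orbits.

Suppose there is no such $n_0$. By the variational principle, for every
$i$ there is a homeomorphism $T^{(i)}$ of complexity at most $k$, with
an ergodic measure $\mu_i$ of entropy greater than $\eta$, whose class
differs from every $\cC_r$ having a loop $a$ with $|ar|\le i$. Fix
$\e>0$ with $\e(1+3\log k)<\eta$.

\subsubsection{Passing to a limit}

Consider the following properties of a word: being admissible, being
singular, being a loop at a given word, and being an inner loop at a
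given word. After passing to a subsequence, each property of each word
either holds for all large $i$ or fails for all large $i$, and $\mu_i$
converges weakly to an invariant measure $\mu_\infty$ on $\cA^\Z$.

We now use these terms in their limiting sense, and define $\Sigma$,
$Z_m$ and $\Lambda_r$ accordingly. The measure $\mu_\infty$ is carried by
$\Sigma$. Lemmas~\ref{lem:sqrt} and~\ref{lem:return} and the bound of
four on non-inner loops remain valid, because each instance involves
only finitely many words.

Call a word of length $n$ \emph{framed} if it has the form $uazaru'$,
where $a$ and $z$ are loops at $r$, the loop $a$ is inner, and
$|ua|,|aru'|\le\e n$.

\subsubsection{Typical words are framed}

Let $\nu$ be an ergodic measure on $\Sigma$ of entropy $g>0$. We show
that for $\nu$-almost every $x$ the word $x_{[0,n)}$ is framed for all
large $n$. We use the Shannon--McMillan--Breiman theorem in the form
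\begin{equation}\label{eq:smb}
  \max_{-2j\le s<t\le2j}\bigl|\log\nu(x_{[s,t)})+g(t-s)\bigr|=o(j)
  \qquad\text{almost surely.}
\end{equation}
This is what Breiman's proof \cite{breiman} gives. Indeed, the functions
$I_n(x)=-\log\nu(x_0\mid x_{[-n,0)})$ converge almost surely and have an
integrable supremum, and
$-\log\nu(x_{[s,t)})=\sum_{s\le l<t}I_{l-s}(\sigma^lx)$. One compares
this sum with the Birkhoff sum of $\lim I_n$.

By~\eqref{eq:smb}, for $j$ large every subword of $x$ of length $2j$
covering the position $0$ has measure at most $e^{-1.9gj}$, and each of
its halves has measure at least $e^{-1.1gj}$. There are at most
$e^{1.1gj}$ possible halves. By Lemma~\ref{lem:sqrt}, the probability
that a singular word with these properties covers $0$ is at most
$44kj^4e^{-0.8gj}$. By the Borel--Cantelli lemma, almost surely only
finitely many singular subwords cover $0$. Hence $\nu(\Lambda_r)>0$ for
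some $r$.

There are at most four non-inner loops at $r$ of each length. Using
\eqref{eq:smb} and the Borel--Cantelli lemma again, we see that almost
surely only finitely many of the words $x_{[0,\ell)}$ are such loops. On
the other hand, almost every $x\in\Lambda_r$ returns to $\Lambda_r$
infinitely often, and each return gives a loop. So there is an inner
loop $a$ for which the set
\begin{equation}
  \{x\in\Lambda_r\cap\sigma^{-|a|}\Lambda_r: x_{[0,|a|)}=a\}
\end{equation}
has positive measure. Almost every orbit visits this set with positive
frequency. Let $t_1$ be the first visit and $t_2$ the last visit before
$n-|ar|$, so that $t_1=O(1)$ and $n-t_2=o(n)$. By Lemma~\ref{lem:return}
the word $z=x_{[t_1+|a|,t_2)}$ is a loop at $r$. Thus $x_{[0,n)}$ is
framed for large $n$.

\subsubsection{Conclusion}

Let $\mu^0$ be the part of the ergodic decomposition of $\mu_\infty$
formed by the components of zero entropy. Let $\mathcal D_n$ be the set
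of words $w$ of length $n$ with $\mu^0(w)\ge e^{-\e n}$. Then
$\#\mathcal D_n\le e^{\e n}$, and the $\mu^0$-measure of the remaining
words tends to zero. So for all large $n$, with $\mu_\infty$-probability
greater than $1-\e$ the word $x_{[0,n)}$ is framed or lies in
$\mathcal D_n$. Fix such an $n$. For large $i\ge n$ the same holds for
$\mu_i$, and the framed words of length $n$ are framed for $T^{(i)}$.

Lemma~\ref{lem:trap} applies to $\mu_i$ and to every framed word of
length $n$. It shows that for almost every past, in the framed words of
positive conditional probability the factor $z$ is determined by its
position and length. There are thus at most $n^2k^{2\e n}$ such words.
It follows that
\begin{equation}
  n\eta<H_{\mu_i}\bigl(x_{[0,n)}\mid x_{(-\infty,0)}\bigr)\le
  \log2+\log\bigl(e^{\e n}+n^2k^{2\e n}\bigr)+\e n\log k.
\end{equation}
For $n$ large this contradicts the choice of $\e$. \qed

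\section{Many measures with few pieces}
\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. A translation of the
torus moves $q^2$ small squares along $q$ cycles. Each square is sheared
once as it passes a fixed column, and once as it passes a fixed row. The
point is that one shear serves an entire column or row.

\subsection{The construction}

We work on $(\R/q\Z)^2$. Put $I=[-\frac14,\frac14]$ and
$J=[-\frac1{20},\frac1{20}]$, and let $J_\pm=\pm[\frac1{100},\frac1{20}]$.
Let $\phi$ be the homeomorphism of $\R/q\Z$ which equals $x/5$ on $I$,
is the identity outside $[-\frac12,\frac12]$, and is affine on the two
remaining intervals. Fix, independently of $q$, a continuous piecewise
affine function $f$ supported in $I$, with $|f|\le\frac1{10}$, which maps
each of $J_\pm$ affinely onto $[-\frac1{10},\frac1{10}]$. Define
$T:=\tau\circ g_2\circ g_1$, where
\begin{equation}
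  \begin{gathered}
    g_1(x,y)=(\phi(x),\,y+f(x)),\qquad g_2(x,y)=(x+f(y),\,\phi(y)),\\
    \tau(x,y)=(x+1,\,y+1).
  \end{gathered}
\end{equation}
Cut the torus into four equal squares. Each of the three homeomorphisms
has complexity bounded independently of $q$ with respect to this
cutting, and hence so does $T$.

\subsection{The cycles}

Let $X:=\{x\in I\}$ and $Y:=g_1^{-1}\{y\in I\}$. We claim that
$T^qX\subset X$. Starting in $X$, the map $g_1$ sends $x$ into $J$. As
long as $x$ stays within $\frac14$ of the successive integers
$1,\ldots,q-1$, the following applications of $g_1$ act trivially.
During this time $y$ passes once through each of the intervals
$j+[-\frac12,\frac12)$. So $g_2$ displaces $x$ at most once, by at most
$\frac1{10}$, and the claim follows from $\frac1{20}+\frac1{10}<\frac14$.
In the same way $T^qY\subset Y$.

For $d\in\Z/q\Z$ put $B_d:=I\times(d+J)$. The computation just made shows
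that $T^q$ maps $B_d$ into itself. After translation by $(0,-d)$ it acts
as the map
\begin{equation}
  \Phi(x,y)=\bigl(x/5+f(y'),\,y'/5\bigr),\qquad y'=y+f(x),
\end{equation}
of $I\times J$, which depends on neither $d$ nor $q$. For $0\le i<q$ the
set $T^iB_d$ lies in $(i,d+i)+I^2$, so these $q^2$ sets are disjoint. We
obtain $q$ disjoint, mutually conjugate cycles, each of entropy $c/q$
where $c:=\htop(\Phi)$.

To see that $c>0$, choose any signs $s_j$, $j\in\Z$, and consider the map
\begin{equation}
  (\xi_j)_j\mapsto\bigl((f|_{J_{s_j}})^{-1}(\xi_{j+1}-\xi_{j-1}/5)\bigr)_j
\end{equation}
of $\prod_jJ_{s_j}$ into itself. It contracts the supremum norm, since
$|f'|=5$ on $J_\pm$. Its fixed point satisfies
$\xi_{j+1}=\xi_{j-1}/5+f(\xi_j)$, so the points
$(\xi_{2n},\xi_{2n-1}/5)$ form an orbit of $\Phi$. As the signs are
arbitrary, $c\ge\log2$.

\subsection{Proof of Theorem~\ref{thm:example}}

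Let $\mu$ be ergodic. If $\mu(Y)=0$, then $T$ agrees almost everywhere
with $\tau\circ(\id\times\phi)\circ g_1$. This is a skew product of circle
homeomorphisms over a circle homeomorphism. Circle homeomorphisms
preserve the cyclic order, so the base and the fibers have zero entropy,
and $\mu$ has zero entropy by Bowen's inequality
\cite[Theorem~17]{bowen}. The case $\mu(X)=0$ is symmetric.

In the remaining case almost every orbit eventually visits both $X$ and
$Y$ every $q$ steps. At a visit to $Y$ the map $g_2$ sends $y$ into $J$.
From then until the next visit to $X$, the coordinate $y$ changes only by
integers. At that visit the orbit therefore lies in some $B_d$.

Thus every ergodic measure of positive entropy is carried by one of the
$q$ cycles, and $\htop(T)=c/q$. Since $T$ has an MME, one of the cycles
carries an ergodic MME. The cycles are conjugate, so each of them does.
\qed

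\end{document}
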